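\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\DeclareFontEncoding{OT2}{}{}
\newcommand{\textcyr}[1]{%
 {\fontencoding{OT2}\fontfamily{wncyr}\fontseries{m}\fontshape{n}\selectfont #1}}
\newcommand{\Sha}{{\mbox{\textcyr{Sh}}}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\pp}{{\mathfrak p}}
\DeclareMathOperator{\Sel}{Sel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Tate-Shafarevich groups and reciprocity in $\Q(\sqrt{21})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof, which can be checked by hand, of Corn's theorem that certain quadratic twists of a genus-$2$ Jacobian have nontrivial $2$-torsion in their Tate-Shafarevich groups. The machine computation of a Brauer-Manin obstruction on a K3 surface is replaced by one application of Hilbert reciprocity in $\Q(\sqrt{21})$. The original proof uses the condition that the twisting parameter is $1$ mod $8$, which is missing from the original statement. We show separately that this condition cannot be dropped unless some Tate-Shafarevich group is infinite.
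\end{abstract}

\maketitle

\section{Introduction}

For a positive integer $n$, let $J_n$ be the Jacobian of the genus-$2$ curve
\[
C_n \colon y^2 = n f_2(x)f_3(x)(x+1), \qquad f_2 = x^2-5x+1, \quad f_3 = x^3-7x+10.
\]
In view of the exact sequence
\[
0 \to J_n(\Q)/2J_n(\Q) \to \Sel^{(2)}(\Q,J_n) \to \Sha(\Q,J_n)[2] \to 0,
\]
the group on the right is nonzero as soon as some Selmer class fails to come from a rational point.

Bruin and Flynn \cite{bruinflynn} detected such classes on genus-$2$ Jacobians using Del Pezzo surfaces of degree $4$, and Logan and van Luijk \cite{lvl} did so using K3 surfaces. Corn \cite{corn} treated the curves $C_n$ by constructing a quaternion algebra on a K3 surface and evaluating its local invariants with MAGMA. For an individual curve one can now also try to compute the Cassels-Tate pairing by machine \cite{fisheryan}. In this paper we keep Corn's Selmer class and replace his argument. If the class came from a rational point, a polynomial identity would produce an element of $\Q(\sqrt{21})$ whose norm is positive by reciprocity and negative by inspection.

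Let $r = (5+\sqrt{21})/2$ and $\theta$ be roots of $f_2$ and $f_3$, and put $k = \Q(r)$ and $F = \Q(\theta)$. Let $L$ be the splitting field of $(x^2-35x+49)(x^6-126x^4+7938x^2+250047)$.

\begin{theorem}\label{main}
Let $S_0$ be the set of odd primes $p$ such that $-7$ is a square in $k \otimes \Q_p$ and $-\theta-2$ is a square in $F \otimes \Q_p$. Then $S_0$ contains every prime that splits completely in $L$, and
\[
\Sha(\Q,J_n)[2] \ne 0
\]
whenever $n \equiv 1 \pmod 8$ is a (possibly empty) product of primes in $S_0$.
\end{theorem}

In particular, the conclusion holds for all products of primes that split completely in $L(\sqrt2,\sqrt{-1})$.

Corn states his theorem for products $n$ of primes in the set $S \subset S_0$ of primes that split completely in $K = L(\sqrt2,\sqrt{-739})$, with no congruence condition. (We refer throughout to the arXiv version of \cite{corn}.) The last step of his proof uses that $n$ is a square in $\Q_2$, that is, $n \equiv 1 \pmod 8$. So Theorem \ref{main} covers every $n$ to which that proof applies. However, $\sqrt{-1} \notin K$, so the wording of his statement also admits $n \equiv 7 \pmod 8$. We do not prove the statement for those $n$, because in that generality it contradicts the conjectured finiteness of $\Sha$:

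\begin{theorem}\label{seven}
There is a product $n \equiv 7 \pmod 8$ of at most two primes in $S$ such that either $\Sha(\Q,J_n)[2] = 0$ or $\Sha(\Q,J_n)$ is infinite.
\end{theorem}

The proof of Theorem \ref{main} is complete at the end of Section \ref{proof}. Section \ref{two} proves Theorem \ref{seven}, and serves only to justify the congruence condition.

\section{Descent on $J_n$: a review}

Everything in this section is standard; see \cite{schaefer} and \cite{stoll}, section 4. The substitution $t = 4/(x+1)$ puts $C_n$ in the form
\[
y^2 = nG(t), \qquad G(t) = (7t^2-28t+16)(t^3-t^2-3t+4).
\]
The two factors have discriminants $2^4 \cdot 21$ and $-83$, and their resultant is $2^4 \cdot 739$. We identify $A = \Q[t]/(G)$ with $k \times F$, so that the image of $t$ is
\[
\tau = \left( \frac4{r+1}, \frac4{\theta+1} \right).
\]

For a field $E \supseteq \Q$, let $H(E)$ be the group of square classes in $(A \otimes E)^*$ with square norm. Then $H^1(E,J_n[2]) = H(E)$, and the injection $J_n(E)/2J_n(E) \to H(E)$ is given by
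\begin{equation}\label{map}
[P_1 + \cdots + P_d - d\infty] \mapsto \prod_{i=1}^d 7n\,(t(P_i)-\tau),
\end{equation}
in every component where the right side is nonzero. Write $I_v(n)$ for its image when $E = \Q_v$. The Selmer group consists of the classes in $H(\Q)$ that lie in $I_v(n)$ for all places $v$. If $G$ has $m$ irreducible factors over $\Q_p$, then $I_p(n)$ has $\F_2$-dimension $m-1$ for odd $p$, and $m+1$ for $p=2$.

Call a class {\em unramified at $p$} if it has even valuation at every prime of $A$ above $p$.

\begin{lemma}\label{good}
Suppose $p \nmid 14n$. The elements of $I_p(n)$ have even valuation at each prime $\pp \mid p$ of $A$ modulo which $\tau$ is a simple root of $G$. If also $p \ne 739$, then $I_p(n)$ is the group of all unramified classes in $H(\Q_p)$.
\end{lemma}

{\em Proof:} Let $P$ be an affine point with $y \ne 0$ over a finite extension of $A_\pp$. If the valuation of $t(P)-\tau$ is nonzero, then it equals the valuation of $G(t(P))$ or one fifth of it, so it is even. Taking norms gives the first claim. For $p \ne 739$ this leaves out only the ramified primes above $3$ and $83$. These have residue degree $1$, so the norm condition makes the valuation even there too. Finally, since $A$ has odd degree, the unramified classes in $H(\Q_p)$ form a space of dimension $m-1$. $\Box$

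\section{The obstruction}

Put $\eta = -\theta-2$, which has norm $f_3(-2) = 16$. The class we will use is
\[
\delta = (-7,\eta) \in H(\Q).
\]

We need two facts about $k$. First, $r+1$ has norm $7$, and $f_3(r) = 17r+5$ has norm $739$. Second, $-7$ is a square in every completion of $k$ above $2$, $7$ or $739$. Indeed, it is a square in $\Q_2$ and in $\Q_{739}$ (as $739 \equiv 4$ mod $7$), and in $k$ it differs by a square from $-3$, which is a square in $\Q_7$.

\begin{proposition}\label{key}
No polynomial $c \in \Q[x]$ of degree at most $2$ satisfies both $c(r) \in -7k^{*2}$ and $c(\theta) \in \eta F^{*2}$.
\end{proposition}

{\em Proof:} Suppose that $c$ does. The polynomial $g = 2x^2-3x+2$ satisfies
\begin{equation}\label{g}
g = f_2 + (x+1)^2 = f_3 - (x+2)(x-2)^2.
\end{equation}
So $g(r)c(r) = -7w^2$ with $w \in k^*$, and $g(\theta)c(\theta) = h(\theta)^2$ with $h \in \Q[x]$ of degree at most $2$. Therefore
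\begin{equation}\label{lambda}
h^2 - gc = f_3\lambda
\end{equation}
for some $\lambda \in \Q[x]$ of degree at most $1$.

We first evaluate (\ref{lambda}) at a root $\xi$ of the irreducible polynomial $g$. Write
\[
h(\xi) = (\xi-2)\big((\xi+2)a+4b\big), \qquad a,b \in \Q.
\]
Since $f_3(\xi) = (\xi+2)(\xi-2)^2$ and $(\xi+2)(7-2\xi) = 16$, the equation
\[
\lambda(x) = (x+2)a^2 + 8ab + (7-2x)b^2
\]
holds at $x = \xi$, and hence identically. Using $r^2 = 5r-1$, we find that $\lambda(r) = \alpha\beta$, where
\[
\alpha = (r-1)a - b, \qquad \beta = (r-3)a + (2r-7)b.
\]
So evaluating (\ref{lambda}) at $r$ gives
\begin{equation}\label{norm}
(17r+5)\,\alpha\beta = h(r)^2 + 7w^2 > 0.
\end{equation}
In particular $(a,b) \ne (0,0)$. After scaling $h$ and $w$ by a rational number, and $c$ by its square, we may assume that $a$ and $b$ are coprime integers.

We claim that the Hilbert symbol $(-7,\alpha)_\pp$ is trivial at every finite prime $\pp$ of $k$. This is clear if $-7$ is a square in $k_\pp$. If it is not, then $\pp \nmid 2 \cdot 7 \cdot 739$, so $k_\pp(\sqrt{-7})$ is the unramified quadratic extension, whose norms are the elements of even valuation. By (\ref{norm}), $\alpha\beta$ has even valuation. The linear forms $\alpha$ and $\beta$ have determinant $2(r+1)$, which is a unit at $\pp$, so $\pp$ divides at most one of them. Hence $\alpha$ has even valuation, proving the claim.

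By Hilbert reciprocity, the symbols at the two real places of $k$ are equal. That is, $\alpha$ has the same sign as its conjugate $\alpha' = (4-r)a-b$. By (\ref{norm}), $\beta$ has this sign as well. But
\[
(29-6r)\alpha + (2r+2)\alpha' + (2r-5)\beta = 0,
\]
and all three coefficients are positive, because $4 < r < 4.8$. This is a contradiction. $\Box$

\section{Proof of the main theorem}\label{proof}

\subsection{The class $\delta$ does not come from $J_n(\Q)$}
Every point of $J_n(\Q)$ has the form $[D-d\infty]$, where $D$ is an effective rational divisor of degree $d \le 2$ on the affine curve. If $D$ contains a point with $y=0$, then it consists of the two points where $7t^2-28t+16$ vanishes. The $F$-component of (\ref{map}) is then the class of $7f_2(\theta)$. This has norm $7^3 \cdot 739$, so it is not the class of $\eta$.

Otherwise (\ref{map}) is an invertible element $c_1(\tau)$, with $c_1 \in \Q[t]$ of degree at most $2$. If its class were $\delta$, then $c(x) = (x+1)^2c_1(4/(x+1))$ would contradict Proposition \ref{key}.

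\subsection{The class $\delta$ lies in the Selmer group}\label{local}
Let $n$ be as in Theorem \ref{main}. We check that $\delta \in I_v(n)$ for each $v$. Note that $-(\theta+1)$ is a square in $F$, because
\[
f_3 = (x+1)(x-1)^2 + (x-3)^2.
\]

At primes dividing $n$, the class $\delta$ is trivial by the definition of $S_0$; this way of choosing twists comes from \cite{lvl} and \cite{corn}. At primes not dividing $2 \cdot 7 \cdot 739n$, it is unramified, and Lemma \ref{good} applies.

At $7$ and $739$ the class is again trivial. We have already seen this for the component $-7$. Modulo $7$ the cubic $f_3$ is irreducible, so the unit $\eta$ is a square because its norm is. Modulo $739$ we have $f_3 \equiv (x+122)(x+182)(x-304)$. The first two factors give $\eta \equiv 120$ and $\eta \equiv 180$. These are squares, since $5$ is a quadratic residue while $2$ and $3$ are not. The third value is then a square because the norm is.

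At $\infty$, since $G(0) = 64$, there is a real point with $t = 0$. Its image $-7n\tau$ is negative at both real places of $k$ and positive at the unique real place of $F$. The same is true of $\delta$.

At $2$, since $G(-4) = -15 \cdot 2^{10}$ and $n \equiv 1 \pmod 8$, there is a $\Q_2$-point with $t = -4$. Its image is
\[
-28n\left( \frac{r+2}{r+1}, \frac{\theta+2}{\theta+1} \right).
\]
Now $-28n$ and $(r+1)(r+2) = 1+8r$ are $2$-adic squares. So this class is $(1,\eta)$, which equals $\delta$ in $H(\Q_2)$.

Thus $\delta$ has nonzero image in $\Sha(\Q,J_n)[2]$.

\subsection{The field $L$}
The element $z = (\theta+1)/(\theta-3) = \eta(\theta+1)^2/16$ generates $F$ and satisfies $z^3+2z^2+2z-1 = 0$. So $-63z$ is a root of $x^3-126x^2+7938x+250047$. It follows that $L$ is generated by $\sqrt{21}$ and the square roots of $-7\eta_i$, where $\eta_1,\eta_2,\eta_3$ are the conjugates of $\eta$. Since $\eta_1\eta_2\eta_3 = 16$, we get
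\begin{equation}\label{L}
L = \Q(\sqrt{21},\sqrt{-7},\sqrt{\eta_1},\sqrt{\eta_2},\sqrt{\eta_3}).
\end{equation}
So the primes that split completely in $L$ belong to $S_0$, and Theorem \ref{main} is proved. $\Box$

\begin{remark}
The quintic representing Corn's Selmer class takes values proportional to $(-1/r,9z,1)$ at $(r,\theta,-1)$. As $7r = (r+1)^2$, his class is our $\delta$.
\end{remark}

\section{The condition at $2$}\label{two}

In this section we prove Theorem \ref{seven} by the twisting method of Mazur and Rubin \cite{mr}. We use three known facts, for which see \cite{yu}. In our coordinates the local Tate pairing on $H(\Q_v)$ is the product of the Hilbert symbols of the components.

\begin{enumerate}
\item[(a)] This pairing is trivial on $I_v(n)$.
\item[(b)] If an odd prime $\ell$ of good reduction for $J_1$ divides $n$ exactly once, then $I_\ell(n)$ contains no nontrivial unramified class.
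\item[(c)] $\dim \Sel^{(2)}(\Q,J_n) \equiv \dim \Sel^{(2)}(\Q,J_1) + \sum_v \dim \big(I_v(1)/(I_v(1) \cap I_v(n))\big) \pmod 2$.
\end{enumerate}

Besides $\delta$, we need the classes
\[
\gamma = (-7,1), \qquad \nu = (-7(r+1),7), \qquad \epsilon_n = \big({-7n}(r+1)f_3(r),\ 7f_2(\theta)\big).
\]
Here $\nu$ comes from the point with $t=0$ on $C_1$, and $\epsilon_n$ comes from the rational $2$-torsion point of $J_n$. (For a single Weierstrass point, the vanishing component in (\ref{map}) is filled in by the norm condition.)

\subsection{The local images at $2$}
The field $R = k \otimes \Q_2$ is the unramified quadratic extension of $\Q_2$. We have $t^3-t^2-3t+4 \equiv (t+4)(t^2-5t+17)$ mod $64$. So $F \otimes \Q_2 = R \times \Q_2$, and the corresponding components of $\tau$ are $\tau_1 \equiv r$ mod $16$ and $\tau_0 \equiv -4$ mod $64$. The $\Q_2$-component of a class is determined by the norm condition, so we omit it and write $H(\Q_2) = (R^*/R^{*2})^2$.

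Put $u = 1+4r$ and $\varphi = r+1$, of norms $37$ and $7$. The classes of $-1,u,\varphi$ are independent, and $r = \varphi^2/7$ has the class of $-1$. A unit $1+4s$ is a square if $s$ reduces into $\F_2$, and has the class of $u$ otherwise. The point with coordinate $t$ has image $-n(t-4/\varphi,\,t-\tau_1)$, so we obtain the following points and images.
\[
\begin{array}{c|ccc|ccc}
 & \multicolumn{3}{c|}{n \equiv 1 \bmod 8} & \multicolumn{3}{c}{n \equiv 7 \bmod 8} \\ \hline
t & 0 & 16 & -4 & -1 & 3 & \tau_0 \\
G(t) & 2^6 & 2^6 \cdot 85 \cdot 949 & -15 \cdot 2^{10} & 255 & -65 & 0 \\
\text{image} & (\varphi,-1) & (u\varphi,-1) & (1,-u) & (-u,-\varphi) & (-u,-u\varphi) & (-1,u)
\end{array}
\]
Also $\epsilon_n$ becomes $(nu,u)$. Since $I_2(n)$ has dimension $4$, it follows that
\begin{equation}\label{I2}
I_2(1) = \langle u,\varphi \rangle \times \langle u,-1 \rangle, \qquad I_2(7) = \langle u,-1 \rangle \times \langle u,-\varphi \rangle.
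\end{equation}
In particular $\delta$, which becomes $(1,-u)$, is not a Selmer class when $n \equiv 7 \pmod 8$.

\subsection{Two lemmas on Selmer groups}
For $j = 1,7$, let $\Sigma_j$ be the group of classes in $H(\Q)$ that lie in $I_2(j)$ and in $I_v(1)$ for all $v \ne 2$. Thus $\Sigma_1 = \Sel^{(2)}(\Q,J_1)$.

\begin{lemma}\label{descent}
The classes $\gamma,\epsilon_1,\delta,\nu$ form a basis of $\Sigma_1$, and $\gamma,\epsilon_1$ form a basis of $\Sigma_7$.
\end{lemma}

{\em Proof:} All four classes lie in $\Sigma_1$. (The class $\gamma$ is trivial at $2,7,739$, unramified at the other primes, and equal to $\delta$ at $\infty$.) Their $2$-adic images are $(1,1)$, $(u,u)$, $(1,-u)$, $(\varphi,-1)$, and $\gamma \ne 1$, so they are independent. By (\ref{I2}), it is enough to show that their span contains both $\Sigma_1$ and $\Sigma_7$.

Take a class in either group. By Lemma \ref{good} and (\ref{I2}), it is unramified away from $7$ and $739$. Above $739$, Lemma \ref{good} allows odd valuations at only two primes, both of degree $1$, and the norm condition gives these the same parity. So, multiplying by $\epsilon_1$ if necessary, we make the class unramified at $739$. The group $I_7(1)$ has order $2$ and is generated by $\nu$. So, multiplying by $\nu$ if necessary, we also make the class trivial at $7$.

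Both $k$ and $F$ have class number $1$: their Minkowski bounds are less than $3$, and the only ideal of norm $2$ is generated by $2-4/(\theta+1)$. So the class is now represented by units. The units of $k$ are $\pm r^i$, and triviality at $7$ leaves only the classes $1$ and $-7$. The $F$-component is then a unit of norm $1$. Such units form two square classes, represented by $1$ and $\eta$, since $\eta$ has even valuations and is not a $2$-adic square. So the class lies in $\langle \gamma,\delta \rangle$. $\Box$

\begin{lemma}\label{bound}
Suppose $\ell \in S$ divides $n$ exactly once. Let $\Sigma$ be the group of classes in $H(\Q)$ that are unramified at $\ell$ and lie in $I_v(n)$ for all $v \ne \ell$. If the kernel of $\Sigma \to H(\Q_\ell)$ is $\langle \gamma \rangle$, then $\dim \Sel^{(2)}(\Q,J_n) \le 6-\dim \Sigma$.
\end{lemma}

{\em Proof:} Send a Selmer class to its vector of valuations mod $2$ at the five primes above $\ell$. This vector lies in the sum-zero subspace of $\F_2^5$, which the local pairing makes dual to the group of unramified classes. By (a) and Hilbert reciprocity, it is orthogonal to the image of $\Sigma$. So it lies in a space of dimension $5-\dim\Sigma$. If it is zero, then the class lies in $\Sigma$ and is trivial at $\ell$ by (b), so it lies in $\langle \gamma \rangle$. $\Box$

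\subsection{Proof of Theorem \ref{seven}}
Let $M$ be the splitting field of $f_3$; its quadratic subfield is $\Q(\sqrt{-83})$. By (\ref{L}), $K = M(\sqrt{B})$, where $B = \{21,2,-7,-739,\eta_1,\eta_2,\eta_3\}$. Write $\epsilon_1 = (e_k,e_F)$. Both components have norm $7 \cdot 739$ up to squares. The element $e_k$ is not a square in any abelian extension of $M$. For otherwise $Mk(\sqrt{e_k})$ would be Galois over $M$, making $7 \cdot 739$ a square in $Mk$, where $739$ is unramified.

Kummer theory and the Chebotarev density theorem therefore give the following. Suppose we are given a character $\chi \colon M^* \to \{\pm1\}$ trivial on $B$, and finitely many elements of $M^*$. Then there are infinitely many $\ell \in S$, each with an embedding $K \to \Q_\ell$, such that the quadratic residue symbol agrees with $\chi$ on those elements and $e_k$ is a nonresidue. The conjugate of $e_k$ is then a nonresidue too, as $7 \cdot 739$ is a square in $K$.

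First choose $\chi$ trivial on $B$ and on the conjugates of $e_F$, with $\chi(-1) = -1$. If this were impossible, taking norms to $\Q(\sqrt{-83})$ would put $-1$ in $\langle 21,2,-7,-739,-83 \rangle \Q^{*2}$, which is false. We obtain $p \in S$, with $p \equiv 7 \pmod 8$, at which $\epsilon_1$ has residue symbols $(-,-;+,+,+)$. By quadratic reciprocity $p$ is a square at $7$ and $739$, so $I_v(p) = I_v(1)$ for $v \ne 2,p$. Lemma \ref{bound}, with $\Sigma = \Sigma_7$, gives $\dim \Sel^{(2)}(\Q,J_p) \le 4$. By (b), (c), (\ref{I2}) and Lemma \ref{descent}, this dimension has the parity of $4+2+4$. If it is at most $2$, put $n = p$.

Otherwise it is $4$, and equality holds in the proof of Lemma \ref{bound}. So the valuation vectors at $p$ identify $\Sel^{(2)}(\Q,J_p)/\langle\gamma\rangle$ with
\[
\{ (v_0,v_0;v_1,v_2,v_3) \in \F_2^5 \colon v_1+v_2+v_3 = 0 \},
\]
and $\epsilon_p$ corresponds to $(1,1;0,0,0)$. Choose a valuation $w$ of $M$ above $p$ and an automorphism $\rho$ of $M$ of order $3$. Now take $\chi(s) = (-1)^{w(s)+w(\rho s)}$, which is trivial on $B$ and on $\Q^*$. On the conjugates of the $F$-component of a Selmer class, its values are $(-1)^{v_1},(-1)^{v_2},(-1)^{v_3}$ in some order.

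We obtain a prime $q \in S$, with $q \equiv 1 \pmod 8$ and $p$ a nonzero square mod $q$, such that every class in $\Sel^{(2)}(\Q,J_p)$ that is trivial at $q$ lies in $\langle \gamma,\epsilon_p \rangle$. At $q$ the class $\gamma$ is trivial, while $\epsilon_p = (pe_k,e_F)$ is not. Since $q$ is a square at $2,7,739,p$ and $\infty$, we have $I_v(pq) = I_v(p)$ for $v \ne q$. So Lemma \ref{bound} applies with $\ell = q$ and $\Sigma = \Sel^{(2)}(\Q,J_p)$, and we put $n = pq$.

In both cases $\dim \Sel^{(2)}(\Q,J_n) \le 2$. As $J_n(\Q)[2] \ne 0$, this gives $\dim \Sha(\Q,J_n)[2] \le 1$. Suppose $\Sha(\Q,J_n)$ is finite. Then the Cassels-Tate pairing on it is nondegenerate, and it is alternating because $C_n$ has a rational point \cite{poonenstoll}. So $\Sha(\Q,J_n)[2]$ has even dimension, and must be zero. $\Box$

\section{Connections with Del Pezzo surfaces}

The nonzero $s \in A$ for which $\delta s^2$ is a polynomial of degree at most $2$ in $\tau$ are, up to scaling, the rational points of the quartic Del Pezzo surface $W$ that \cite{bruinflynn} attaches to $\delta$. Corn's K3 surface is a double cover of $W$. The proof of Proposition \ref{key} is a Brauer-Manin argument on $W$ in elementary form. Writing a product of two linear forms as a norm, as in (\ref{norm}), is a classical device for such surfaces; see Birch and Swinnerton-Dyer \cite{bsd}, and \cite{bbfl} for a systematic treatment.

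Proposition \ref{key} rules out the points of $W(\Q)$ with $s$ invertible. A noninvertible $s$ would put a rational multiple of $f_2(\theta)$ in $\eta F^{*2}$. This is impossible, since $f_2(\theta)$ has valuations $1,0,0$ at the three primes above $739$. Hence $W(\Q)$ is empty. This disagrees with the expectation, based on a computer calculation, in the last section of \cite{corn}, and it explains why the K3 surface is not needed for this example.

\begin{thebibliography}{99}

\bibitem{bsd} B. J. Birch and H. P. F. Swinnerton-Dyer, The Hasse problem for rational surfaces, {\em J. Reine Angew. Math.} 274/275 (1975), 164--174.

\bibitem{bbfl} M. J. Bright, N. Bruin, E. V. Flynn and A. Logan, The Brauer-Manin obstruction and $\Sha[2]$, {\em LMS J. Comput. Math.} 10 (2007), 354--377.

\bibitem{bruinflynn} N. Bruin and E. V. Flynn, Exhibiting SHA[2] on hyperelliptic Jacobians, {\em J. Number Theory} 118 (2006), 266--291.

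\bibitem{corn} P. Corn, Tate-Shafarevich groups and K3 surfaces, arXiv:0711.4436; published in {\em Math. Comp.} 79 (2010), 563--581.

\bibitem{fisheryan} T. Fisher and J. Yan, Computing the Cassels-Tate pairing on the $2$-Selmer group of a genus $2$ Jacobian, arXiv:2306.06011.

\bibitem{lvl} A. Logan and R. van Luijk, Nontrivial elements of Sha explained through K3 surfaces, {\em Math. Comp.} 78 (2009), 441--483.

\bibitem{mr} B. Mazur and K. Rubin, Ranks of twists of elliptic curves and Hilbert's tenth problem, {\em Invent. Math.} 181 (2010), 541--575.

\bibitem{poonenstoll} B. Poonen and M. Stoll, The Cassels-Tate pairing on polarized abelian varieties, {\em Ann. of Math.} 150 (1999), 1109--1149.

\bibitem{schaefer} E. F. Schaefer, $2$-descent on the Jacobians of hyperelliptic curves, {\em J. Number Theory} 51 (1995), 219--232.

\bibitem{stoll} M. Stoll, Implementing $2$-descent for Jacobians of hyperelliptic curves, {\em Acta Arith.} 98 (2001), 245--277.

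\bibitem{yu} M. Yu, Selmer ranks of twists of hyperelliptic curves and superelliptic curves, {\em J. Number Theory} 160 (2016), 148--185; arXiv:1511.07511.

\end{thebibliography}

\end{document}
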